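\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\jp}{\langle p\rangle}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arccosh}{arccosh}
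\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{Wandering Blowups for Forced Mean Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a mean curvature flow of closed embedded surfaces in a closed Riemannian manifold whose singular set at the first singular time has positive area. Apart from four points, the singular set can be any prescribed planar continuum, and some points of the surface have trajectories that accumulate on the whole continuum. Thus almost everywhere regularity and convergence of the parametrisation can both fail at the first singular time. The same flow has non-unique Type II blowups. There are such examples in every dimension $n\ge2$, and also in Euclidean space with a smooth forcing term. The codimension is large, and the ambient data are smooth but not analytic.
\end{abstract}

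\maketitle

\section{Introduction}

A singularity of a geometric flow is studied by blowing it up, and one would like the outcome not to depend on the choices made. For tangent flows of mean curvature flow (MCF), where the centre of the rescalings is fixed, this is known at multiplicity one closed \cite{Sch14}, round cylindrical \cite{CM15} and asymptotically conical \cite{CS21} models, and at the first singular time of embedded surfaces in $\R^3$ \cite{OAI26}. Hirsch and Zhu \cite{HZ23} carried the first two results over to Riemannian manifolds and to the forced flow
\begin{equation}\label{eq:forced}
\partial_t\Phi=\bH+\bF^\perp,
\end{equation}
in which $\bF$ is a smooth ambient vector field. A main purpose of such theorems is to describe the singular set, as Colding and Minicozzi did in \cite{CM16}.

This paper concerns two questions that come before the choice of a centre. Let $\Phi:M^n\times[0,T)\to N$ be a smooth flow of closed submanifolds with first singular time $T$, and put
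\[
\Sing\Phi=\bigl\{\lim\Phi(m_i,t_i):\ t_i\nearrow T,\ |A|(m_i,t_i)\to\infty\bigr\}.
\]
Does a forming singularity have a definite location, in the sense that every trajectory $\Phi(m,t)$ converges as $t\nearrow T$? And is the flow regular almost everywhere at time $T$, in the sense that $\cH^n(\Sing\Phi)=0$? We show that both answers are negative.

\begin{theorem}\label{thm:main}
Let $K\subset\R^2$ be nonempty, compact and connected. There are a smooth Riemannian metric on the $12$-torus, an intrinsically flat $2$-torus in it which contains a copy of $K$, and a MCF $\Phi$ of embeddings of a closed connected surface $M$, smooth on a finite interval $[0,T)$, with the following properties.
\begin{enumerate}
\item $\Sing\Phi$ is the union of $K$ and four further points.
\item There is a circle in $M$ such that, for each point $m$ on it, the set of accumulation points of $\Phi(m,t)$ as $t\nearrow T$ is $K$.
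\item The tangent space at each of the four points contains a copy of $\C^2$ in which the static flow $\{w=0\}\cup\{zw=e^{i\theta}\}$ is a blowup limit for every $\theta\in\R$.
\end{enumerate}
For every $n\geq2$ there is likewise a MCF of closed embedded $n$-manifolds in a Riemannian $(n+10)$-torus whose first singular set contains the product of $K$ with a flat $(n-2)$-torus.
\end{theorem}

When $K$ is a disc, the singular set has positive $n$-dimensional measure. The same phenomena occur in the setting of \cite{HZ23}.

\begin{theorem}\label{thm:forced}
Let $K$ be as above. There are a smooth, compactly supported, time-independent vector field $\bF$ on $\R^{23}$ and a solution of \eqref{eq:forced} by embeddings of a closed connected surface for which {\rm(1)--(3)} hold, with $K$ lying in an affine plane.
\end{theorem}

These theorems do not decide the two questions for closed unforced flows in Euclidean space, or for embedded hypersurfaces. Nor do they decide whether tangent flows are always unique: in our examples they are (Remark \ref{rem:tangent}).

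\subsection{Background and history}

Brakke's regularity theorem \cite{Bra78}, in the form given by Ecker \cite{Eck04}, yields $\cH^n(\Sing\Phi)=0$ under area continuity and unit density hypotheses at time $T$. For mean convex hypersurfaces the singular set has dimension at most $n-1$ \cite{Whi00}, and for embedded surfaces in $\R^3$ higher multiplicity is excluded by Bamler and Kleiner \cite{BK23}. Tangent flows of higher multiplicity do occur in higher codimension \cite{Imm26}. Chen and Sun \cite{ChS24} found flows in $3$-manifolds in which two sheets joined by a neck converge with multiplicity two in infinite time.

Han and Sun \cite{HS12} state that $\cH^2(\Sing\Phi)=0$ for every flow of surfaces in a Riemannian manifold, as an application of an $\epsilon$-regularity theorem for the spacetime integral of $|A|^2$; see also \cite{Eck13} for Euclidean hypersurfaces. Theorem \ref{thm:main} contradicts the former statement. Its singularities are made by a neck that travels too fast to be detected by this integral (Remark \ref{rem:eps}).

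Under a Type I curvature bound the speed is integrable in time, so the maps $\Phi(\cdot,t)$ converge uniformly. This is the starting point of the classical blowup analysis, and the argument is unavailable at Type II singularities; see \cite{Man11}.

Smooth, non-analytic metrics were used to prescribe singular sets by Simon \cite{Sim23} for stable minimal hypersurfaces, and by Tsiamis \cite{Tsi26} for MCF. These are the results closest to ours. In both, the singular set lies in the axis of a cylindrical model, so it has measure zero. Part (3) of Theorem \ref{thm:main} is an analogue of the winding singularities that Topping \cite{Top04} found for harmonic map flow.

\subsection{Proof strategy}

We write down a family of surfaces in a flat torus, and show that its failure to move by mean curvature is the restriction of a smooth ambient vector field. The surfaces have two horizontal sheets which merge to infinite order at the final time. The sheets are joined by a small catenoid whose centre $\xi(t)$ accumulates on $K$.

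The difficulty is that a smooth field acts almost equally on the two sheets. The error in the equation therefore has to be negligible \emph{relative to their separation}, at every point. In effect the separation must solve the heat equation on a closed surface and vanish in finite time, and near $\xi(t)$ it must also have the shape that drives the catenoid along its path. We arrange this in three steps.

First, we solve the flow to infinite order near a catenoid with prescribed centre and size. We allow the corrections to grow away from the waist, so there are no solvability conditions.

Second, we get around backward uniqueness by attaching four vertical tori to the upper sheet through complex necks $\{zw=\psi(t)\}$. Seen from the sheet, such a neck is a point source. When the phase of $\psi$ turns rapidly, it emits a nowhere vanishing heat wave which decays steeply with distance and whose amplitude we can prescribe. These waves are relatives of the solutions of Tychonoff \cite{Tyc35} and Jones \cite{Jon77}.

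Third, we place the four waves and the catenoid in mutually orthogonal normal directions, so that they cannot cancel. We tune the amplitudes so that the waves form a valley with bottom at $\xi(t)$, and cut off each piece only where another is much larger. Dividing the error by the dominant piece then gives a smooth coefficient. This device comes from the counterexamples to unique continuation of Pli\'s and Cohen; see \cite[Section 13.6]{Hor83}.

\subsection*{Overview of the paper}

Section \ref{sec:prelim} fixes notation. The moving catenoid is built in Section \ref{sec:neck} and the sources in Section \ref{sec:source}. In Section \ref{sec:gluing} we glue them and construct the forcing. Section \ref{sec:final} turns time into an ambient coordinate and proves the theorems. The appendices treat asymptotic summation, the Jacobi operator of the catenoid, and circle-invariant surfaces.

\section{Preliminaries}\label{sec:prelim}

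\subsection{Notation}

Time runs over $[t_0,0)$, and we move $t_0$ closer to $0$ finitely many times without comment. Constants never depend on the point or on $t$. Put
\[
\sigma=|t|^{-1},\qquad \kappa=\sigma^7,\qquad \rho=\sigma^{-5},\qquad a=e^{-2\kappa}.
\]
Note that $\sigma'=\sigma^2$. Let $S^m$ be the space of smooth functions of $t$, or of $(x,t)$ with $x\in[0,4]$, such that $|\partial_x^i\partial_t^jf|\le C_{ij}\sigma^{m+j}$ for all $i,j$. Put $S^{-\infty}=\bigcap_m S^m$.

Let $\T=\C/(4\Z+4i\Z)$, and let $z_1,\dots,z_4\in\T$ be the points $\pm1\pm i$. Their mutual distances are at least $2$, and each point of $\T$ is within $\sqrt2$ of one of them. We work in the flat $11$-torus
\[
Y=\T\times(\R/4\Z)\times\T^4,\qquad\text{with coordinates }(z,y,w_1,\dots,w_4).
\]
Small values of $y$ and $w_j$ are regarded as real and complex numbers, and $\T$ is identified with $\T\times\{0\}\subset Y$.

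\subsection{Estimates up to powers}

\begin{definition}
Suppose a coordinate region of spacetime carries a bounded positive function $\ell$, called its \emph{scale}. Let $b\ge0$ be any function on the region, and let $D^k$ denote spacetime derivatives of order $k$. For a smooth $f$ we write
\begin{align*}
f&=O_*(b)&&\text{if }\ |D^kf|\le C_k(\sigma/\ell)^{C_k}\,b\ \text{ for all }k\geq 0,\\
f&=o_*(b)&&\text{if }\ |D^kf|\le C_{k,m}(\ell/\sigma)^{m}\,b\ \text{ for all }k,m\geq 0.
\end{align*}
\end{definition}

The product and chain rules give the following facts.
\begin{itemize}
\item $O_*(b)O_*(b')\subset O_*(bb')$ and $O_*(b)o_*(b')\subset o_*(bb')$. If $f=O_*(b)$ and $|f|\ge b/C>0$, then $|f|^{-2}=O_*(b^{-2})$.
\item Both classes are preserved by time-dependent changes of the space coordinates which are $O_*(1)$ and whose Jacobian is bounded below by a power of $\ell/\sigma$.
\item Where $\ell\ge\sigma^{-C}$, the classes do not depend on $\ell$. There $O_*(b)\subset o_*(b')$ whenever $b\le e^{-\sigma}b'$.
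\end{itemize}

\subsection{The defect}

The \emph{defect} of a smooth family of surfaces is $\bD=\mathbf V-\bH$, where $\mathbf V$ is its normal velocity. For the graph of a vector-valued function $u=O_*(1)$ with bounded gradient,
\begin{equation}\label{eq:graph}
\bD=(0,\cR(u))^\perp,\qquad \cR(u)=u_t-g^{\alpha\beta}u_{\alpha\beta},\qquad g_{\alpha\beta}=\delta_{\alpha\beta}+u_\alpha\cdot u_\beta .
\end{equation}
Each of $\bD$ and $\cR(u)$ is an $O_*(1)$ matrix times the other. If $u=O_*(b)$, then
\begin{equation}\label{eq:cubic}
\cR(u)=(\partial_t-\Delta)u+O_*(b^3).
\end{equation}

\subsection{The path}

By scaling we may assume that $K\subset\{|z|\le1/100\}$. Since $K$ is compact and connected, for every $\epsilon>0$ there is a finite $\epsilon$-dense chain in $K$ with steps shorter than $\epsilon$ and a given starting point. Concatenating such chains gives a sequence $k_m\in K$ with $|k_{m+1}-k_m|\to0$ which accumulates at every point of $K$. Interpolating between consecutive terms with a fixed smooth step function gives a curve $\Xi:[0,\infty)\to\C$ with all derivatives bounded. Put $\xi(t)=\Xi(\log\sigma)$. Then
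\begin{equation}\label{eq:path}
\xi\in S^0,\qquad |\xi|\le 1/100,\qquad \text{the accumulation set of $\xi(t)$ as $t\nearrow0$ is }K .
\end{equation}

\section{The moving neck}\label{sec:neck}

Let $\Sigma\subset\C\times\R$ be the catenoid $X(s,\theta)=(e^{i\theta}\cosh s,\,s)$. Put $R=\cosh s$, and use the unit normal $\nu=(-e^{i\theta}\sech s,\,\tanh s)$.

\begin{proposition}\label{prop:neck}
There is a smooth family of embedded annuli $C_t\subset\{|z-\xi|\le6\rho\}\times\R$, symmetric under $y\mapsto-y$, with the following properties.
\begin{enumerate}
\item The surfaces $a^{-1}(C_t-\xi)$ are graphs over $\Sigma$, and converge to it smoothly on compact sets.
\item Over $2a\le|z-\xi|\le6\rho$, the annulus consists of two graphs $y=\pm h(z,t)$. With scale $|z-\xi|$ we have $h\ge a$, $|\nabla h|\le C$, $h=O_*(a)$ and $\bD=o_*(a)$.
\item On the \emph{core} $C_t\cap\{|z-\xi|\le4a\}$, in the coordinates $(s,\theta)$ and with scale $a$, the parametrisation is $O_*(1)$ and $\bD=o_*(1)$.
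\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: The equation.} Interpolate between $\nu$ near the waist and $\pm\partial_y$ on the two ends. This gives a field $\bn$ along $\Sigma$ which is equivariant under rotations and under $y\mapsto-y$, is vertical for $R\ge3/2$, and satisfies $\bn\cdot\nu\ge 1/C$. We look for $C_t$ in the form
\[
\xi(t)+a(t)\bigl(X+u(X,t)\,\bn(X)\bigr),\qquad u\text{ even in }s.
\]
Let $\nu_u$ and $H_u\nu_u$ be the unit normal and the mean curvature vector of $X+u\bn$. Put $N(u)=\nu_u/(\bn\cdot\nu_u)$ and $Q(u)=H_u/(\bn\cdot\nu_u)$. With $\delta=\sigma^4a$ and $\eta=\sigma^{-4}\xi'\in S^{-3}$, we have $aa'=-14\delta^2$ and $a\xi'=\delta\eta$. Hence
\begin{equation}\label{eq:E}
\begin{split}
\bD&=a^{-1}(\bn\cdot\nu_u)\,\cE(u)\,\nu_u,\\
\cE(u)&=\delta^2\bigl(\sigma^{-8}u_t-14u-14X\cdot N(u)\bigr)+\delta\,\eta\cdot N(u)-Q(u).
\end{split}
\end{equation}
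The catenoid has uniformly bounded geometry at scale $R$. So $N(u)$ and $RQ(u)$ are uniformly smooth functions of $u/R$ and of its $(s,\theta)$-derivatives up to order two, as long as these are small. We have $Q(0)=0$. The linearisation of $Q$ at $0$ is
\[
Lu=(\bn\cdot\nu)^{-1}J\bigl((\bn\cdot\nu)u\bigr),\qquad J=R^{-2}(\partial_s^2+\partial_\theta^2+2\sech^2s).
\]

We work on $\{\delta R\le1\}$, where $\log 2R\le C\kappa$. In this proof, $f\lesssim b$ means that $|\partial_s^i\partial_\theta^k\partial_t^jf|\le C_{ijk}\sigma^{8j}b$ for all $i,j,k$. Let $\cB^\gamma$ be the space of even functions $f\lesssim\kappa(\delta R)^\gamma$. These spaces decrease as $\gamma$ increases.

\textbf{Step 2: The first correction.} The even function
\[
g(s)=\sech s\int_0^s\tau\cosh^2\tau\,d\tau
\]
solves $g''+(2\sech^2s-1)g=\cosh s$. So $u_1=-\delta\, g(s)\,(\eta\cdot e^{i\theta})/(\bn\cdot\nu)$ satisfies
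\[
Lu_1=\delta\,\eta\cdot N(0),\qquad u_1\lesssim\delta R\log2R.
\]
Since $X\cdot N(0)\lesssim\log2R$, the first term of $\cE(u_1)$ is $\lesssim\kappa\delta^2$. Moreover
\begin{gather*}
\delta\,\eta\cdot\bigl(N(u_1)-N(0)\bigr)\lesssim\delta^2\log2R,\\
Q(u_1)-Lu_1\lesssim R^{-1}(\delta\log2R)^2 .
\end{gather*}
Therefore $\cE(u_1)\in R^{-2}\cB^2\subset R^{-2}\cB^{3/2}$.

\textbf{Step 3: Iteration.} Let $u\in u_1+\cB^{3/2}$ and $f\in\cB^\gamma$, where $\gamma\ge3/2$. Since $\kappa\delta^{1/2}\le1$, both $u/R$ and $f/R$ are $\lesssim\min(\delta R,\kappa\delta)$. In particular they are small, and
\[
Q(u+f)-Q(u)-Lf\in R^{-2}\cB^{\gamma+1},\qquad N(u+f)-N(u)\lesssim R^{-1}\kappa(\delta R)^\gamma .
\]
Inserting this in \eqref{eq:E}, and using $\delta^2=R^{-2}(\delta R)^2$, we obtain
\begin{equation}\label{eq:gain}
\cE(u+f)-\cE(u)+Lf\in R^{-2}\cB^{\gamma+1}.
\end{equation}

Suppose that $\cE(u)\in R^{-2}\cB^\gamma$ for some $\gamma\in\{\frac32,\frac52,\dots\}$. Let $\chi$ be a cutoff which equals $1$ on $[0,\frac12]$ and is supported in $[0,1)$. Lemma \ref{lem:jacobi} gives $f\in\cB^\gamma$ with $Lf=\chi(\delta R)\cE(u)$. The time derivatives of $f$ are controlled because the right inverse does not depend on $t$. The function $(1-\chi(\delta R))\cE(u)$ is supported where $\delta R\geq\frac12$, so it lies in $R^{-2}\cB^{\gamma+1}$. By \eqref{eq:gain}, $\cE(u+f)\in R^{-2}\cB^{\gamma+1}$.

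Iterate this, starting from $u_1$. Then restrict to $aR\le6\rho$, that is, to $\delta R\le6/\sigma$, and sum the corrections by Lemma \ref{lem:borel}. By \eqref{eq:gain}, the result $u\in u_1+\cB^{3/2}$ satisfies $\cE(u)\in R^{-2}\cB^\gamma$ on this region for every $\gamma$.

\textbf{Step 4: Conclusion.} On compact sets $u\lesssim\delta$, which gives (1). Next, $\kappa(\delta R)^{3/2}\le C\sigma^{-1}\log2R$. Indeed, for $R\le\delta^{-1/2}$ the left side is at most $\kappa\delta^{3/4}$, and for larger $R$ we have $\log R\ge\kappa/2$. Thus $|u|\le C\sigma^{-1}\log 2R$, and the height $h=a(\arccosh R+u)$ is at least $a$ for $R\ge2$. In particular $C_t$ is embedded.

Put $r=aR$. A derivative in $z$ costs a factor $1/r$, and a derivative in $t$ at fixed $z$ costs $\sigma^8+\sigma/r$. So $h=O_*(a)$, and $|\nabla h|\le C$ because $u/R\lesssim\kappa\delta$. Finally, \eqref{eq:E} gives $\bD\lesssim ar^{-2}\kappa(\sigma^4r)^\gamma$ for every $\gamma$. For $r\le6\rho$ we have $(\sigma^4r)^6\le6^5r/\sigma$. This proves the bounds on $\bD$ in (2) and (3).
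\end{proof}

\section{The source}\label{sec:source}

\begin{proposition}\label{prop:source}
Let $c\in S^0$ be a function of $t$ with $0.55\le c\le0.65$. Put
\[
\mu=(1+i)\kappa,\qquad \psi=\mu^{-1}\exp\bigl(\tfrac{2i}{13}\sigma^{13}-\kappa c\bigr),\qquad \varepsilon=|\psi|^{1/2}.
\]
There is a smooth family of embedded surfaces $P_t\subset\{|z|\le1.9\}\times\T$, in coordinates $(z,w)$, with the following properties.
\begin{enumerate}
\item $P_t\cap\{|z|\ge2\varepsilon\}$ is the graph of a nowhere vanishing function $w=W(z,t)$ with bounded gradient. With scale $|z|$ we have $W=O_*(|W|)$ and $\bD=o_*(|W|)$. Moreover
\begin{equation}\label{eq:decay}
\log|W|=-\kappa(c+|z|)+O(\sigma)\qquad\text{for }|z|\ge\sigma^{-10}.
\end{equation}
\item The \emph{vertical part} $P_t\cap\{|w|\ge\varepsilon/5\}$ is a graph $z=Z(w,t)$ with bounded gradient, and $Z=0$ for $|w|\ge\sigma^{-10}$. With scale $|w|$ we have $Z=O_*(1)$ and $\bD=o_*(1)$. On the vertical part $|z|\le C\varepsilon$, and on $P_t\cap\{|z|\le3\varepsilon\}$ we have $|w|\ge\varepsilon/4$.
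\item If $t_i\nearrow0$ and $\psi(t_i)/|\psi(t_i)|\to e^{i\theta}$, then $\varepsilon(t_i)^{-1}P_{t_i}$ converges to $\{zw=e^{i\theta}\}$ smoothly on compact sets.
\end{enumerate}
\end{proposition}

Note that $e^{-\kappa}\le|\psi|\le e^{-\kappa/2}$. Near $w=0$ the surface will be invariant under $(z,w)\mapsto(e^{i\alpha}z,e^{-i\alpha}w)$. In terms of the invariants
\[
p=\tfrac12(|z|^2-|w|^2),\qquad q=zw,
\]
it will be a graph $q=q(p,t)$. By Appendix \ref{app:GH}, its defect is governed by
\begin{equation}\label{eq:Rq}
\cR_0(q)=q_t-\frac{2\sqrt{p^2+|q|^2}}{1+|q_p|^2}\,q_{pp}.
\end{equation}
For $p=r^2/2>0$, the linearisation at $q=0$ is $q_t-2pq_{pp}=q_t-q_{rr}+q_r/r$. We first solve this linear equation, and then continue the solution inwards through the neck.

\subsection{A wave on an interval}

\begin{lemma}\label{lem:wave}
There is $\varphi\in S^1$ with $\varphi(0,t)=0$ such that $U=\mu\psi\, e^{-\mu x+\varphi}$ satisfies $(U_t-U_{xx})/U\in S^{-\infty}$ on $0\le x\le4$.
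\end{lemma}

\begin{proof}
Since $(\frac{2i}{13}\sigma^{13})'=2i\kappa^2=\mu^2$, we have $(U_t-U_{xx})/U=2\mu\,\partial_x(\varphi-\mathcal T\varphi)$, where
\[
\mathcal T\varphi=\frac1{2\mu}\int_0^x\bigl((\kappa c)'+\mu'x-\varphi_t+\varphi_x^2+\varphi_{xx}\bigr)\,dx .
\]
The map $\mathcal T$ preserves $S^1$. If two elements of $S^1$ differ by an element of $S^m$, then their images differ by an element of $S^{m-6}$. Applying Lemma \ref{lem:borel} to the differences of the iterates $\mathcal T^k0$ gives $\varphi$ with $\varphi-\mathcal T\varphi\in S^{-\infty}$.
\end{proof}

In particular,
\begin{equation}\label{eq:mono}
|U(x,t)|\le|U(r,t)|\,e^{-\kappa(x-r)/2}\qquad\text{for }x\ge r.
\end{equation}

\subsection{A wave in the plane}

Let $\chi(x)$ be a cutoff which equals $1$ for $x\le3$ and is supported in $x<4$. Put $p_0=\sigma^{-22}$ and $I=[p_0/2,p_0]$. For $p=r^2/2\in[p_0/2,2]$ define
\[
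\tilde q(p,t)=\int_0^\infty(\chi U)(x,t)\,ds,\qquad x=\sqrt{r^2+s^2}.
\]

\begin{lemma}\label{lem:plane}
On this region, with scale $r$,
\begin{gather}
C^{-1}|\tilde q|\le\kappa^{-1}(1+\kappa r)^{1/2}\,|U(r,t)|\le C|\tilde q|,\label{eq:size}\\
\tilde q=O_*(|\tilde q|),\qquad \cR_0(\tilde q)=o_*(|\tilde q|).\label{eq:planeres}
\end{gather}
On $I$ we have $|(p\partial_p)^i\partial_t^j(\tilde q/\psi-1)|\le C_{ij}\sigma^{-1+14j}$.
\end{lemma}

\begin{proof}
For $|\arg m|\le\pi/4$ we have $\int_0^\infty e^{-m(x-r)}ds=re^{mr}K_1(mr)$, where $K_1$ is the modified Bessel function. In this sector $\zeta e^\zeta K_1(\zeta)$ tends to $1$ at $0$, is asymptotic to $\sqrt{\pi\zeta/2}$ at infinity, and has no zeros \cite[Section 15.7]{Wat44}. So the modulus of the integral is comparable to $|m|^{-1}(1+|m|r)^{1/2}$. Since $|\varphi_x|\le C\sigma$,
\[
\Bigl|\frac{(\chi U)(x,t)}{U(r,t)}-e^{-\mu(x-r)}\Bigr|\le C\sigma(x-r)e^{(C\sigma-\kappa)(x-r)}\le C\sigma^{-6}e^{-\kappa(x-r)/2}.
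\]
Integrating in $s$, and using the cases $m=\mu$ and $m=\kappa/2$, gives \eqref{eq:size}. Differentiating under the integral and using \eqref{eq:mono} then gives $\tilde q=O_*(|\tilde q|)$.

For any function $f$ of $x$ we have $(\partial_r^2-r^{-1}\partial_r+\partial_s^2)f=f_{xx}$, and $\partial_sf=0$ at $s=0$. Therefore
\[
\tilde q_t-2p\,\tilde q_{pp}=\int_0^\infty(\partial_t-\partial_x^2)(\chi U)\,ds .
\]
This is $o_*(|\tilde q|)$ by Lemma \ref{lem:wave} and \eqref{eq:mono}, since $\chi'$ is supported where $x\ge r+1$. The nonlinear terms of $\cR_0(\tilde q)$ are $O_*(|\tilde q|^3)$, and $|\tilde q|\le\sigma^C|\psi|$. This proves \eqref{eq:planeres}.

For the last claim put $\hat r=\kappa r$ and $\hat x=\sqrt{\hat r^2+\hat s^2}$. Then
\[
\tilde q/\psi=(1+i)\int_0^\infty\chi(\hat x/\kappa)\,e^{-(1+i)\hat x+\varphi(\hat x/\kappa,t)}\,d\hat s .
\]
On $I$ we have $\hat r\le C\sigma^{-4}$. Also $|\hat x-\hat s|\le\hat r$, $|(\hat r\partial_{\hat r})^i\hat x|\le C_i\hat r$ for $i\ge1$, and $|\varphi(\hat x/\kappa,t)|\le C\sigma^{-6}\hat x$. This gives the bound $C_i\sigma^{-4}$ when $j=0$. For $j\ge1$, differentiating the integral gives the bound $C_{ij}\sigma^j$.
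\end{proof}

\subsection{Passing through the neck}

Put $\jp=(p^2+|\psi|^2)^{1/2}$. Let $\cA^{m,k}$ be the space of smooth functions on $\{|p|\le p_0\}$ with
\[
|\partial_p^i\partial_t^jf|\le C_{ij}\,\sigma^{m+14j}\jp^{k-i}\qquad\text{for all }i,j,
\]
and put $\cA^{-\infty,k}=\bigcap_m\cA^{m,k}$. For $q=\psi v$, the equation $\cR_0(q)=0$ reads $E(v)=0$, where
\[
E(v)=v_{pp}-\cN(v),\qquad \cN(v)=\frac{\bigl(v_t+(\psi'/\psi)v\bigr)\bigl(1+|\psi|^2|v_p|^2\bigr)}{2\sqrt{p^2+|\psi|^2|v|^2}} .
\]

\begin{lemma}\label{lem:inner}
There is $v\in1+\cA^{-1,0}$ such that $E(v)\in\cA^{-\infty,k}$ for every $k$, and $v-\tilde q/\psi=o_*(1)$ on $I$.
\end{lemma}

\begin{proof}
We have $\psi'/\psi\in S^{14}$ and $|\psi|\in\cA^{0,1}$. Hence, for $v,v'\in1+\cA^{-1,0}$,
\begin{equation}\label{eq:N}
\begin{gathered}
\cN(v)\in\cA^{14,-1},\\
v-v'\in\cA^{m,k}\ \Longrightarrow\ \cN(v)-\cN(v')\in\cA^{m+14,k-1}.
\end{gathered}
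\end{equation}
Let $\mathcal J_bf(p)=\int_b^p(p-p')f(p')\,dp'$. Since $\int_{-p_0}^{p_0}\jp^{-1}dp\le C\sigma^7$ and $p_0=\sigma^{-22}$,
\begin{equation}\label{eq:J}
\begin{gathered}
\mathcal J_{p_0}:\cA^{m,-1}\to\cA^{m-15,0},\\
\mathcal J_0:\cA^{-\infty,k-1}\to\cA^{-\infty,k+1}\quad(k\ge0).
\end{gathered}
\end{equation}
The terms that arise from differentiating the endpoint $p_0(t)$ obey the same bounds, because $p_0\in S^{-22}$.

We first match the Cauchy data at $p_0$. Let $v_0$ be the affine function of $p$ that has the same value and slope there as $\tilde q/\psi$. By Lemma \ref{lem:plane}, $v_0\in1+\cA^{-1,0}$. Put
\[
\mathcal Tv=v_0+\mathcal J_{p_0}\cN(v).
\]
By \eqref{eq:N} and \eqref{eq:J}, $\mathcal T$ preserves $1+\cA^{-1,0}$ and improves differences from $\cA^{m,0}$ to $\cA^{m-1,0}$. Lemma \ref{lem:borel} gives $v_1\in1+\cA^{-1,0}$ with $v_1-\mathcal Tv_1\in\cA^{-\infty,0}$. Then $v_2=\mathcal Tv_1$ satisfies
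\[
E(v_2)=\cN(v_1)-\cN(v_2)\in\cA^{-\infty,-1}.
\]
The restriction of $\mathcal Tv$ to $I$ depends only on the restriction of $v$ to $I$. By Lemma \ref{lem:plane}, $\tilde q/\psi$ is also a fixed point of $\mathcal T$ on $I$ modulo $\cA^{-\infty,0}$. Improving the difference repeatedly shows that $v_2-\tilde q/\psi=o_*(1)$ on $I$.

Next we improve the error at the neck. Suppose that $E(v)\in\cA^{-\infty,k-1}$ with $k\geq0$. Then $f=-\mathcal J_0E(v)$ lies in $\cA^{-\infty,k+1}$, and
\[
E(v+f)=\cN(v)-\cN(v+f)\in\cA^{-\infty,k}.
\]
Start from $v_2$, iterate, and sum by Lemma \ref{lem:borel}. The total correction lies in $\cA^{-\infty,1}$, so the agreement on $I$ is kept.
\end{proof}

\subsection{Proof of Proposition \ref{prop:source}}

Define $q=\tilde q$ for $p\ge p_0$, $q=\psi v$ for $|p|\le p_0/2$, and $q=0$ for $p\le-p_0$. On $\pm I$ interpolate with a fixed cutoff in $p/p_0$. For $p\le-p_0$ the corresponding surface lies in $\{z=0\}$, and we continue it as $\{0\}\times\T$. This defines $P_t$. By Lemmas \ref{lem:plane} and \ref{lem:inner}, with scale $\jp^{1/2}$,
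\begin{equation}\label{eq:qres}
q=O_*(|q|),\qquad \cR_0(q)=o_*(|q|)\qquad\text{for }p\ge-p_0/2,
\end{equation}
and $q\neq0$ there. On $-I$ we have $\cR_0(q)=O_*(|\psi|)=o_*(1)$. Everywhere $|q_p|\le C/\sigma$ and $|q|\le\sigma^C|\psi|$, and $|q/\psi-1|\le C/\sigma$ for $|p|\le p_0/2$.

On the surface,
\[
|z|^2=\sqrt{p^2+|q|^2}+p,\qquad |w|^2=\sqrt{p^2+|q|^2}-p.
\]
If $|z|\ge2\varepsilon$ then $p>0$. For $p\geq 0$ we have $\partial_p|z|^2\ge\frac12$, and $|z|^2$ is comparable to $\jp$. So this part is the graph of $W=q/z$, whose gradient is bounded. The change of coordinates preserves $O_*$ and $o_*$. Now (1) follows from \eqref{eq:qres}, \eqref{eq:GH} and \eqref{eq:size}.

If $|w|\ge\varepsilon/5$, then $p\le C|\psi|$, because $|w|^2\le|q|^2/2p$ for $p>0$. On $\{p\le C|\psi|\}$ we have $\partial_p|w|^2\le-1/C'$, and $|w|^2$ is comparable to $\jp$. So this part is the graph of $Z=q/w$, and the estimates in (2) follow in the same way. If $|z|\le3\varepsilon$, then either $p\le-p_0/2$, or $|p|\le p_0/2$ and $|w|=|q|/|z|$. In both cases $|w|\ge\varepsilon/4$. Finally, (3) holds because $v-1\in\cA^{-1,0}$. \qed

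\section{The gluing step}\label{sec:gluing}

\subsection{The surfaces}

For $j=1,\dots,4$, apply Proposition \ref{prop:source} with
\[
c_j=2+\rho-|\xi-z_j|,
\]
which is allowed by \eqref{eq:path}. Place the resulting surface $P^j_t$ in the coordinates $(z-z_j,w_j)$, and denote its data by $W_j,\psi_j,\varepsilon_j$. Put $r_0=\dist(z,\xi)$, $r_j=\dist(z,z_j)$ and
\[
\Omega_t=\{z\in\T:\ r_0\ge2a,\ r_j\ge2\varepsilon_j\text{ for }j=1,\dots,4\}.
\]
We give $\Omega_t$ the scale $\ell=\min(r_0,\dots,r_4)$.

Let $\chi_0$ be a fixed cutoff in $r_0/\rho$ which is $1$ for $r_0\le4\rho$ and $0$ for $r_0\ge5\rho$. For $j\ge1$, let $\chi_j$ be the product of two fixed cutoffs. The first is a function of $r_j$ which is $1$ for $r_j\le1.8$ and $0$ for $r_j\ge1.85$. The second is a function of $r_0/\rho$ which is $0$ for $r_0\le\rho/4$ and $1$ for $r_0\ge\rho/2$.

Over $\Omega_t$, let $M_t\subset Y$ be the union of the graphs of
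\[
u_+=(\chi_0h,\ \chi_1W_1,\dots,\chi_4W_4),\qquad u_-=(-\chi_0h,\ 0,\dots,0).
\]
Over $\{r_0\le\rho/4\}$ let it be $C_t$. Over $\{r_j\le1/10\}$, for $j\geq1$, let it be the union of $P_t^j$ and the flat disc $u_-=0$. These definitions agree on the overlaps, because $r_j\le1/10$ implies $r_k\ge1.9$ for the other $k\ge1$.

\subsection{Comparison of amplitudes}

Let $b_0=a$ on $\{r_0\le5\rho\}$, and $b_j=|W_j|$ on $\{r_j<1.9\}$ for $j\geq1$. Extend these functions by zero, and put $d=\max(b_0,\dots,b_4)$. Then $d>0$ on $\Omega_t$.

\begin{lemma}\label{lem:dominate}
Let $0\le j\le4$. At any point of $\Omega_t$ near which $\chi_j$ is not identically $1$, we have $b_j\le e^{-\sigma}d$.
\end{lemma}

\begin{proof}
Since $\kappa\rho=\sigma^2$, equation \eqref{eq:decay} says that
\begin{equation}\label{eq:amp}
\log(b_k/a)=-\sigma^2+\kappa\bigl(|\xi-z_k|-r_k\bigr)+O(\sigma)
\end{equation}
for $k\ge1$ and $1/10\le r_k<1.9$. We may assume that $b_j\ne0$, which leaves three cases.

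Suppose that $j\ge1$ and $1.8\le r_j<1.9$. The nearest point $z_k$ has $1/10\le r_k\le\sqrt2$. By \eqref{eq:amp}, $\log(b_j/b_k)\le-\kappa(1.8-\sqrt2-0.02)+O(\sigma)$.

Suppose that $j\ge1$ and $r_0\le\rho/2$. Then $\log(b_j/b_0)\le-\sigma^2/2+O(\sigma)$.

Suppose that $j=0$ and $4\rho\le r_0\le5\rho$. One of the vectors $z_k-\xi$ makes an angle of at most $46^\circ$ with $z-\xi$. For this $k$ we have $|\xi-z_k|-r_k\ge r_0/2\ge2\rho$. Hence $\log(b_k/b_0)\ge\sigma^2-O(\sigma)$.
\end{proof}

\begin{definition}
A smooth function on the spacetime track of $M_t$ is \emph{negligible} if it is $o_*(d)$ on both graphs over $\Omega_t$, is $o_*(1)$ on the core and on the four vertical parts, and vanishes on the four flat discs over $\{r_j\le1/10\}$.
\end{definition}

\begin{proposition}\label{prop:glue}
On $\Omega_t$ we have $u_\pm=O_*(d)$ and $|u_+-u_-|\ge d$. The surfaces $M_t$ are closed, connected and embedded, and the components of their defect are negligible.
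\end{proposition}

\begin{proof}
The cutoffs are $O_*(1)$, so $u_\pm=O_*(d)$. By Lemma \ref{lem:dominate}, an index $j$ with $b_j=d$ has $\chi_j=1$. The corresponding component of $u_+-u_-$ has modulus at least $d$, so the two graphs are disjoint. The annulus $C_t$ is embedded, and $P^j_t$ is embedded and misses $\{w_j=0\}$. Thus $M_t$ is embedded. It is a connected sum of six tori.

Where $r_0\le\rho/4$, or $r_j\le1/10$ for some $j\geq1$, the bounds on the defect are those of Propositions \ref{prop:neck} and \ref{prop:source}. On the rest of $\Omega_t$ we have $\ell\ge\rho/4$ and $d\le e^{-\kappa/2}$. By \eqref{eq:graph} and \eqref{eq:cubic}, it suffices there to show that $(\partial_t-\Delta)u_\pm=o_*(d)$. The same two equations give
\[
\chi_0(\partial_t-\Delta)h=o_*(b_0),\qquad\chi_j(\partial_t-\Delta)W_j=o_*(b_j).
\]
The terms in which $\chi_j$ is differentiated are $O_*(b_j)$. By Lemma \ref{lem:dominate} they are supported where $b_j\le e^{-\sigma}d$, so they are also $o_*(d)$.
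\end{proof}

\subsection{Extension to the ambient space}

\begin{lemma}\label{lem:extend}
Every negligible function $f$ is the restriction of a smooth function on $Y\times[t_0,\infty)$ which vanishes for $t\ge0$.
\end{lemma}

\begin{proof}
It is enough to find an extension for $t<0$ all of whose derivatives tend uniformly to zero as $t\nearrow0$. Take cutoffs in $r_0/a$ and in $r_j/\varepsilon_j$ which pass from $1$ to $0$ strictly between $2$ and $3$. They are $O_*(1)$ in each chart. They split $f$ into negligible pieces of three kinds.

The first piece is supported over the interior of $\Omega_t$. Let $f_\pm(z,t)$ be its values on the two graphs, and write $\omega=(y,w_1,\dots,w_4)$. For $|\omega|<1$ consider
\[
f_-+(f_+-f_-)\,\frac{(\omega-u_-)\cdot(u_+-u_-)}{|u_+-u_-|^2}.
\]
This function takes the values $f_\pm$ on the graphs, and it vanishes over the complement of $\Omega_t$. By Proposition \ref{prop:glue} the quotient is $O_*(1/d)$, while $f_\pm=o_*(d)$. So the function is $o_*(1)$. Multiplying by a fixed cutoff in $\omega$ gives the extension.

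The second piece is supported in the core, where $R\le3$. For a fixed small $\tau_0>0$, the map $(X,\tau)\mapsto\xi+a\bigl(X+(u+\tau)\bn\bigr)$ gives coordinates on a region of $\C\times\R$ for $R<4$ and $|\tau|<\tau_0$. This region meets $C_t$ only in $\{\tau=0\}$. Extend the piece to be independent of $\tau$ and of the $w_j$, and multiply by a fixed cutoff in $\tau$. Each derivative costs a power of $\sigma/a$, so the result is $o_*(1)$.

Each remaining piece is supported in the vertical part of some $P_t^j$, where $|w_j|\ge\varepsilon_j/4$. It is an $o_*(1)$ function of $(w_j,t)$, and we extend it to be independent of the other coordinates. This is an extension because every point of $M_t$ outside this vertical part has $|w_j|<\varepsilon_j/5$.
\end{proof}

\section{Wandering blowups}\label{sec:final}

\subsection{Behaviour at the final time}

Parametrise $M_t$ by embeddings $\Phi_0(\cdot,t):M\to Y$ with normal velocity, so that
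\begin{equation}\label{eq:Phi0}
\partial_t\Phi_0=\bH+\bD .
\end{equation}

\begin{proposition}\label{prop:final}
The family $\Phi_0$ has properties {\rm(1)--(3)} of Theorem \ref{thm:main} as $t\nearrow0$. The four points are $z_1,\dots,z_4$.
\end{proposition}

\begin{proof}
Over $\{r_0\le\rho/4\}$ the surface is $C_t$, which is symmetric under $y\mapsto-y$. Its normal velocity along the waist $C_t\cap\{y=0\}$ is therefore horizontal, and equals the normal velocity of the waist as a plane curve. So a trajectory that starts on the waist stays on it. The waist lies within $2a$ of $\xi(t)$, and (2) follows from \eqref{eq:path}. On the waist $|A|\ge 1/(Ca)$, so $K\subset\Sing\Phi_0$.

The phase of $\psi_j$ is continuous and tends to infinity. Given $\theta$, choose $t_i\nearrow0$ with $\psi_j(t_i)/|\psi_j(t_i)|=e^{i\theta}$. Rescale parabolically by $\varepsilon_j(t_i)^{-1}$ about $(z_j,t_i)$. Since $\varepsilon_j^2\sigma^{14}\to0$, the ratio $\psi_j(t)/\psi_j(t_i)$ tends to $1$ on bounded intervals of rescaled time. By Proposition \ref{prop:source}(3), the limit is the static flow $\{w=0\}\cup\{zw=e^{i\theta}\}$. This proves (3), and shows that $z_j\in\Sing\Phi_0$.

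Any other point of $Y$ has a neighbourhood which, for $t$ near $0$, stays a definite distance from $\xi(t)$ and from the $z_j$. There each sheet of $M_t$ converges smoothly to a piece of a flat torus, so the curvature is bounded. This proves (1).
\end{proof}

\subsection{The Riemannian flow}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The mean curvature of $M_t$ is $O_*(1)$ in each chart, so $\bD\cdot\bH$ is negligible. Lemma \ref{lem:extend} gives a smooth time-dependent vector field $\bF$ and a smooth function $G$ on $Y$, both vanishing for $t\ge0$, such that along $M_t$
\[
\bF=\bD,\qquad G=\bD\cdot\bH=-\dv_{M_t}\bF .
\]
The last equality holds because $\bD$ is normal. If $n>2$, we replace $Y$ and $M_t$ by their products with a flat $(n-2)$-torus. After moving $t_0$ closer to $0$, we may assume that $\bF$ and $G$ are defined, and that $|G|<\frac12$, on a neighbourhood of $Y\times[t_0,0]$. There we define
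\[
g=e^{-2s/n}\Bigl(|dx-\bF(x,s)\,ds|^2+\bigl(1+G(x,s)\bigr)\,ds^2\Bigr),\qquad x\in Y.
\]
Extend $g$ to a smooth metric on the torus $Y\times S^1$.

We compute the mean curvature vector $\bH_g$ of $M_t\times\{t\}$. The slice $\{s=t\}$ carries the flat metric multiplied by $e^{-2t/n}$. So the part of $\bH_g$ tangent to the slice is $e^{2t/n}\bH$. The field $\mathbf T=\partial_s+\bF$ is orthogonal to the slices, and $g(\mathbf T,\mathbf T)=e^{-2s/n}(1+G)$. Its flow changes the area element of $M_t\times\{t\}$ at the relative rate $-1+\dv_{M_t}\bF=-(1+G)$. By the first variation formula, $g(\bH_g,\mathbf T)=1+G$. Together with \eqref{eq:Phi0} this gives
\[
\bH_g=e^{2t/n}(\bH+\bF+\partial_s)=e^{2t/n}\,\partial_t(\Phi_0,t).
\]
Hence $\Phi=(\Phi_0,t)$ is a MCF with respect to the time $\int_{t_0}^te^{-2s/n}ds$, which ranges over a finite interval $[0,T)$. The metric is smooth across $s=0$ and induces the flat metric on that slice. So the conclusions of Proposition \ref{prop:final} pass to $\Phi$.
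\end{proof}

\subsection{The forced flow}

\begin{proof}[Proof of Theorem \ref{thm:forced}]
Let $\gamma:\R/4\Z\to\R^2$ be a smooth unit speed embedding which is affine within distance $1/10$ of each integer, such as a rounded square. Applying $\gamma$ to each of the real coordinates $x_1,\dots,x_{11}$ gives an isometric embedding $\iota:Y\to\R^{22}$. Its second fundamental form is $\sum_i\mathbf k_i\,dx_i^2$, where $\mathbf k_i$ is $\gamma''(x_i)$ placed in the $i$th factor. The mean curvature vector of $\iota(M_t)$ is therefore
\[
\iota_*\bH+\sum_i\mathbf k_i-\mathbf e,\qquad \mathbf e=\sum_i|\partial_{x_i}^\perp|^2\,\mathbf k_i .
\]

The components of $\mathbf e$ are negligible. Indeed, on $M_t$ the vector $\mathbf k_i$ can be nonzero in only two cases. In the first, $x_i$ is a coordinate of $z$, and $z$ is at least $1/10$ away from $0$ and from the $z_j$. There $|\partial_{x_i}^\perp|^2=O_*(d^2)=o_*(d)$. In the second, $x_i$ is a coordinate of $w_j$ and $|w_j|\ge1/10$. There $\partial_{x_i}$ is tangent to $M_t$.

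By Lemma \ref{lem:extend}, the normal field $\iota_*\bD+\mathbf e-\sum_i\mathbf k_i$ along $\iota(M_t)$ is the restriction of a smooth field $\bF_1(x,t)$ on $\R^{22}\times\R$. Then $\Phi=(\iota\circ\Phi_0,t)$ solves \eqref{eq:forced} in $\R^{23}$ with the time-independent field $\bF(x,s)=(\bF_1(x,s),1)$. We cut $\bF$ off outside a large ball. Proposition \ref{prop:final} gives (1)--(3), and $\iota$ is affine near $K$.
\end{proof}

\begin{remark}\label{rem:tangent}
Outside balls of radius $e^{-\kappa/8}$ about $\xi(t)$ and the $z_j$, the heights and slopes of all sheets tend to zero faster than any power of $|t|$. The area inside these balls is $O(e^{-\kappa/4})$. So the tangent flow at each point of $K$ is unique, and is a static plane of multiplicity two. At $z_j$ it is the union of such a plane with an orthogonal plane of multiplicity one. In particular the unit density hypothesis in Brakke's theorem fails.
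\end{remark}

\begin{remark}\label{rem:eps}
For a MCF of closed surfaces in a closed manifold, $\int_0^T\!\int|A|^2$ is finite by the Gauss--Bonnet theorem and the decay of area. A Vitali covering argument then shows that
\[
\lim_{r\to0}\ r^{-2}\int_{T-r^2}^T\int_{M_t\cap B_r(x)}|A|^2=0\qquad\text{for $\cH^2$-almost every }x.
\]
When $K$ is a disc, this holds at almost every singular point of the flow in Theorem \ref{thm:main}. So smallness of this quantity, even at all small radii, does not imply regularity at $x$.
\end{remark}

\appendix

\section{Asymptotic summation}

We use the following form of Borel's lemma.

\begin{lemma}\label{lem:borel}
Let $\mathcal X_k$, $k\geq1$, be one of the decreasing sequences of spaces $S^{-k}$, $\cA^{-k,0}$, $\cA^{-\infty,k}$, or $\cB^{k+1/2}$ restricted to $\{\delta R\le6/\sigma\}$. Let $f_k\in\mathcal X_k$ be defined for $t$ near $0$, on an interval that may depend on $k$. Then there is a smooth $f$ such that, for every $k$, we have $f-\sum_{l<k}f_l\in\mathcal X_k$ near $t=0$.
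\end{lemma}

\begin{proof}
Each $\mathcal X_k$ is defined by countably many weighted bounds on derivatives. The ratio of the weights of $\mathcal X_k$ to those of $\mathcal X_{k-1}$ tends uniformly to zero as $t\nearrow0$. Let $\chi$ be smooth, with $\chi=0$ on $(0,1]$ and $\chi=1$ on $[2,\infty)$. The functions $\chi(\sigma/\sigma_k)$ are bounded in $S^0$ independently of $\sigma_k$. So we can choose $\sigma_k\to\infty$ such that the first $k$ seminorms of $\chi(\sigma/\sigma_k)f_k$ in each of $\mathcal X_1,\dots,\mathcal X_{k-1}$ are at most $2^{-k}$. The locally finite sum $f=\sum_k\chi(\sigma/\sigma_k)f_k$ has the required property.
\end{proof}

\section{The Jacobi operator of the catenoid}

\begin{lemma}\label{lem:jacobi}
Let $\gamma>1$ be a non-integer. If $f(s,\theta)$ and all its derivatives are $O(R^{\gamma-2})$, then $Ju=f$ has a solution which is $O(R^\gamma)$ together with all its derivatives. The solution depends linearly on $f$, and each of its bounds is controlled by finitely many of the bounds for $f$. If $f$ is even in $s$, so is $u$.
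\end{lemma}

\begin{proof}
Expand $R^2f$ in a Fourier series in $\theta$. A mode of frequency $\pm l$, $l\geq 0$, leads to the equation $u_l''+(2\sech^2s-l^2)u_l=f_l$, where $f_l=O(e^{\gamma|s|})$.

For $l<\gamma$, solve with zero Cauchy data at $s=0$. The potential $2\sech^2s$ is integrable, so the Volterra kernel is $O(e^{l'|s-s'|})$ for any $l'\in(l,\gamma)$.

For $l>\gamma$ we have $l\ge2$. The homogeneous solutions $(l\mp\tanh s)e^{\pm ls}$ have Wronskian of modulus $2l(l^2-1)$. They give a Green's function bounded by $Ce^{-l|s-s'|}/l$.

In both cases $\sup e^{-\gamma|s|}|u_l|\le C\sup e^{-\gamma|s|}|f_l|$, with $C$ independent of $l$, and evenness is preserved. The right side decays faster than any power of $l$. So the Fourier series of $u$ converges with all its $\theta$-derivatives. The equation then bounds the $s$-derivatives.
\end{proof}

\section{Evolution of circle-invariant surfaces}\label{app:GH}

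This is the flat case of the Gibbons--Hawking reduction used by Lotay and Oliveira \cite{LO24}. Let $\Pi=(p,q):\C^2\setminus\{0\}\to\R\times\C$, so that $|\Pi|=\frac12(|z|^2+|w|^2)$. The gradients of $p$, $\operatorname{Re}q$ and $\operatorname{Im}q$ are $(z,-w)$, $(\bar w,\bar z)$ and $(i\bar w,i\bar z)$. They are mutually orthogonal, of length $\sqrt{2|\Pi|}$. The fibres of $\Pi$ are circles of length $2\pi\sqrt{2|\Pi|}$. Hence the preimage of a curve has area $2\pi$ times the length of the curve.

Comparing first variations gives $d\Pi(\bH)=2|\Pi|\,\mathbf k$, where $\mathbf k$ is the curvature vector of the curve. For a graph $q(p,t)$, the vector $\mathbf k$ is the normal part of $(0,q_{pp})/(1+|q_p|^2)$. Therefore
\begin{equation}\label{eq:GH}
d\Pi(\bD)=(0,\cR_0(q))^\perp,
\end{equation}
with $\cR_0$ as in \eqref{eq:Rq}. The defect is orthogonal to the fibres, so \eqref{eq:GH} determines it. In the charts of Section \ref{sec:source}, it is an $O_*(1)$ matrix times $\cR_0(q)$.

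\begin{thebibliography}{OAI26}

\bibitem[BK23]{BK23} R. H. Bamler and B. Kleiner. On the multiplicity one conjecture for mean curvature flows of surfaces. arXiv:2312.02106, 2023.

\bibitem[Bra78]{Bra78} K. A. Brakke. \emph{The motion of a surface by its mean curvature}. Princeton University Press, 1978.

\bibitem[ChS24]{ChS24} J. Chen and A. Sun. Mean curvature flow with multiplicity 2 convergence in manifolds. Preprint, 2024.

\bibitem[CM15]{CM15} T. H. Colding and W. P. Minicozzi II. Uniqueness of blowups and {\L}ojasiewicz inequalities. \emph{Ann. of Math.} 182:221--285, 2015.

\bibitem[CM16]{CM16} T. H. Colding and W. P. Minicozzi II. The singular set of mean curvature flow with generic singularities. \emph{Invent. Math.} 204:443--471, 2016.

\bibitem[CS21]{CS21} O. Chodosh and F. Schulze. Uniqueness of asymptotically conical tangent flows. \emph{Duke Math. J.} 170, 2021.

\bibitem[Eck04]{Eck04} K. Ecker. \emph{Regularity theory for mean curvature flow}. Birkh\"auser, 2004.

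\bibitem[Eck13]{Eck13} K. Ecker. Partial regularity at the first singular time for hypersurfaces evolving by mean curvature. \emph{Math. Ann.} 356, 2013.

\bibitem[H\"or83]{Hor83} L. H\"ormander. \emph{The analysis of linear partial differential operators II}. Springer, 1983.

\bibitem[HS12]{HS12} X. Han and J. Sun. An $\epsilon$-regularity theorem for the mean curvature flow. \emph{J. Geom. Phys.} 62, 2012.

\bibitem[HZ23]{HZ23} S. Hirsch and J. J. Zhu. Uniqueness of blowups for forced mean curvature flow. arXiv preprint, 2023.

\bibitem[Imm26]{Imm26} \emph{Singularities in mean curvature flow of immersed surfaces}. arXiv:2612.28756, 2026.

\bibitem[Jon77]{Jon77} B. F. Jones, Jr. A fundamental solution for the heat equation which is supported in a strip. \emph{J. Math. Anal. Appl.} 60, 1977.

\bibitem[LO24]{LO24} J. D. Lotay and G. Oliveira. Special Lagrangians, Lagrangian mean curvature flow and the Gibbons--Hawking ansatz. \emph{J. Differential Geom.} 126, 2024.

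\bibitem[Man11]{Man11} C. Mantegazza. \emph{Lecture notes on mean curvature flow}. Birkh\"auser, 2011.

\bibitem[OAI26]{OAI26} OpenAI. Uniqueness of tangent flows at the first singular time of embedded surface mean-curvature flow. Preprint, github.com/openai/math, 2026.

\bibitem[Sch14]{Sch14} F. Schulze. Uniqueness of compact tangent flows in mean curvature flow. \emph{J. Reine Angew. Math.} 690:163--172, 2014.

\bibitem[Sim23]{Sim23} L. Simon. Stable minimal hypersurfaces in $\R^{N+1+\ell}$ with singular set an arbitrary closed $K\subset\{0\}\times\R^\ell$. \emph{Ann. of Math.} 197, 2023.

\bibitem[Top04]{Top04} P. Topping. Winding behaviour of finite-time singularities of the harmonic map heat flow. \emph{Math. Z.} 247, 2004.

\bibitem[Tsi26]{Tsi26} R. Tsiamis. Mean curvature flows with prescribed singular sets. arXiv:2604.14139, 2026.

\bibitem[Tyc35]{Tyc35} A. Tychonoff. Th\'eor\`emes d'unicit\'e pour l'\'equation de la chaleur. \emph{Mat. Sb.} 42, 1935.

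\bibitem[Wat44]{Wat44} G. N. Watson. \emph{A treatise on the theory of Bessel functions}. Second edition, Cambridge University Press, 1944.

\bibitem[Whi00]{Whi00} B. White. The size of the singular set in mean curvature flow of mean-convex sets. \emph{J. Amer. Math. Soc.} 13, 2000.

\end{thebibliography}

\end{document}
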